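\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{result}{Result}
\newcommand{\A}{{\cal A}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Rescattering and CP violation in charmless three-body $B$ decays: exact all-order results for any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large local CP asymmetries seen by LHCb in three-body $B$ decays are usually described with two rescattering channels, $\pi\pi$ and $K\bar K$, treated numerically. We find the exact set of $\pi\pi$ and $K\bar K$ rate differences that rescattering can generate with any number of channels. A small loss of two-channel unitarity turns out to allow a large departure from opposite asymmetries. We then impose analyticity and allow for charm-loop phases. For two channels, this gives both asymmetries in closed form from the CP-even spectra, the $\pi\pi\to K\bar K$ amplitude and four source constants, up to discrete signs.
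\end{abstract}

\section{Introduction}

In $B^\pm$ decays to three light pseudoscalars, LHCb finds CP asymmetries that are an order of magnitude larger in parts of the Dalitz plots than after integration \cite{LHCb}. The $S$-wave rescattering term in $B^\pm\to\pi^\pm K^+K^-$ has an asymmetry of $(-66\pm4\pm2)\%$ \cite{LHCbKK}. Following Wolfenstein and Suzuki \cite{WS}, these effects are attributed to final state interactions (FSI). One meson is treated as a spectator, and the other two, of invariant mass $\sqrt s$, rescatter. If only $\pi\pi$ and $K\bar K$ communicate, CPT makes their rate differences opposite, a pattern observed between 1 and 1.5 GeV \cite{Bediaga}.

The model of \cite{Bediaga} is of first order in the scattering amplitude. It was supplied in \cite{Garrote} with the dispersive $\pi\pi\to K\bar K$ amplitude of \cite{PR}. Reyes-Torrecilla, Pel\'aez and Magalh\~aes \cite{RPM} then used that input in the all-order prescription \cite{WS,Cheng}
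\begin{equation}
\A^\pm=S^{1/2}p^\pm,\qquad p^\pm=A+e^{\pm i\gamma}B .
\label{WS}
\end{equation}
Here $\gamma$ is the weak phase, and the sources $A,B$ are vectors in channel space. They evaluated Eq.~\eqref{WS} numerically for two channels in the scalar-isoscalar (S0) wave. The data were described about as well as at first order, with somewhat larger errors due to the $\pi\pi$ phase shift.

Eq.~\eqref{WS} with constant sources does not enforce analyticity. Heuser et al.\ \cite{Heuser} have since described $B^\pm\to K^\pm\pi^+\pi^-$ below 1 GeV with a numerically computed Omn\`es matrix, and found that the sources need CP-even phases from charm loops. For $D$ decays, Pich, Solomonidi and Vale Silva \cite{Pich} obtained an approximate bound on the asymmetries from the determinant of the two-channel Omn\`es matrix. They note that the error of keeping two channels is hard to estimate. Further channels, such as $4\pi$, have been treated by truncation \cite{Suzuki}, by modelling \cite{Ropertz} or by a numerical three-channel analysis \cite{Franco}.

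We go beyond these works in two ways. First, we remove the two-channel assumption and find exactly which rate differences are compatible with the scattering data. Second, we express the dispersive asymmetries, charm-loop phases included, through single integrals, so that no integral equation has to be solved. The results are analytic, and we make no fit to data.

\section{Results}

Consider one partial wave with any finite number $N$ of open channels, where $1=\pi\pi$ and $2=K\bar K$. The matrix $S$ is unitary and symmetric. We include the two-meson phase space in the amplitudes and define
\[
\Gamma^\pm_\lambda=|\A^\pm_\lambda|^2,\qquad
\Delta\Gamma_\lambda=\Gamma^+_\lambda-\Gamma^-_\lambda,\qquad
\Sigma_\lambda=\Gamma^+_\lambda+\Gamma^-_\lambda .
\]
Any amplitudes can be written as $\A^\pm=Up^\pm$, with $U$ unitary and $UU^T=S$. The matrix $S^{1/2}$ is one choice of $U$.

We call the sources \emph{real} if $A$ and $B$ are real, so that $p^-=(p^+)^*$. This is equivalent to the CPT and unitarity relation $\A^+=S(\A^-)^*$, which also holds for Omn\`es amplitudes with real sources. Both charges then have the same total rate $T=\sum_\lambda\Gamma_\lambda^\pm$. For $\sin\gamma\ne0$, the vector $p^+$ can be any element of $\mathbb C^N$.

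\subsection{Any number of channels}

Fix $s$, and let $X=\Delta\Gamma_1/T$ and $Y=\Delta\Gamma_2/T$. Let $\hat S$ be the $2\times2$ block of $S$ for $\pi\pi$ and $K\bar K$. It need not be unitary. For real $u,v$ put
\begin{equation}
Q=(1-|S_{11}|^2)u^2-2|S_{12}|^2uv+(1-|S_{22}|^2)v^2,\qquad
d=\sqrt{\det(1-\hat S\hat S^\dagger)} .
\end{equation}

\begin{result}
As the real sources vary, $(X,Y)$ fills exactly the set defined by
\begin{equation}
uX+vY\le\tfrac12\sqrt{Q+2d\,uv}+\tfrac12\sqrt{Q-2d\,uv}
\qquad\text{for all }u,v .
\label{region}
\end{equation}
This set is the vector sum of two filled, possibly degenerate, ellipses. It depends on $\hat S$ only, whatever the number and dynamics of the other channels.
\end{result}

\begin{proof}
Let $r_\lambda^T$ be the rows of $U$. Then $r_\lambda^\dagger r_\mu=\delta_{\lambda\mu}$ and $r_\lambda^Tr_\mu=S_{\lambda\mu}$. With $p=p^+$,
\[
\Delta\Gamma_\lambda=p^\dagger H_\lambda p,\qquad
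H_\lambda=r_\lambda^*r_\lambda^T-r_\lambda r_\lambda^\dagger,\qquad T=p^\dagger p .
\]
The attainable set is therefore the numerical range of $H_1+iH_2$. It is compact, and it is convex by the Toeplitz--Hausdorff theorem \cite{HJ}. It is thus fixed by the maxima of $uX+vY$, which are the largest eigenvalues of $H=uH_1+vH_2$.

The matrix $H$ is Hermitian, purely imaginary and of rank at most four. Apart from zeros, its eigenvalues are $\pm\mu_1,\pm\mu_2$, with $\mu_1\ge\mu_2\ge0$. From $\tr H_\lambda H_\mu=2(\delta_{\lambda\mu}-|S_{\lambda\mu}|^2)$ we get $\mu_1^2+\mu_2^2=Q$.

Next write $H=Z\Lambda Z^\dagger$, where $Z$ has columns $r_1^*,r_2^*,r_1,r_2$ and $\Lambda={\rm diag}(u,v,-u,-v)$. The nonzero eigenvalues of $H$ are those of $\Lambda Z^\dagger Z$, and
\[
Z^\dagger Z=\begin{pmatrix}1&\hat S\\ \hat S^\dagger&1\end{pmatrix}.
\]
Taking the determinant gives $\mu_1^2\mu_2^2=u^2v^2d^2$. Hence $(\mu_1\pm\mu_2)^2=Q\pm2d|uv|$, and $\mu_1$ is the right side of Eq.~\eqref{region}. Each term there is the square root of a nonnegative quadratic form, and so is the support function of an ellipse.
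\end{proof}

For $N=2$ the set collapses to the known segment $X=-Y$, $|X|\le|S_{12}|$. In practice $K\bar K\to K\bar K$ is not measured, so we now eliminate $S_{22}$. Define
\begin{equation}
\begin{gathered}
\eta=|S_{11}|,\qquad \xi=|S_{12}|,\qquad \epsilon^2=1-\eta^2-\xi^2,\\
w=\frac{\epsilon^2}{1-\eta},\qquad \eta_K=\max(\eta-w,0).
\end{gathered}
\end{equation}
Here $\epsilon^2$ is the probability that $\pi\pi$ scatters into the channels that are usually neglected.

\begin{result}
Let $\epsilon>0$. For real sources and any $N$,
\begin{equation}
(1-\eta_K^2)X^2+2\xi^2XY+(1-\eta^2)Y^2\le(1-\eta^2)(1-\eta_K^2)-\xi^4 .
\label{ellipse}
\end{equation}
If $w\le\eta$, there is a three-channel $S$-matrix with the given $S_{11}$ and $S_{12}$ that fills this ellipse, so the bound is optimal. Moreover,
\begin{equation}
|X|\le\sqrt{1-\eta^2},\qquad |X+Y|\le\sqrt{w(2-w)}\quad(\text{if }w\le1),
\label{leak}
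\end{equation}
and both bounds are attained.
\end{result}

\begin{proof}
Eq.~\eqref{region} is unchanged by $S_{\lambda\mu}\to e^{i(\beta_\lambda+\beta_\mu)}S_{\lambda\mu}$. We may therefore take $S_{11}=\eta$, $S_{12}=i\xi$ and $S_{22}=z$. Then
\[
d^2=\epsilon^2(1-\xi^2-|z|^2)-\xi^2|\eta-z|^2=(1-\eta^2)\left(r^2-|z-z_0|^2\right),
\]
with $z_0=\eta\xi^2/(1-\eta^2)$ and $r=\epsilon^2/(1-\eta^2)$. The condition $\hat S\hat S^\dagger\le1$ is thus equivalent to $z$ lying in the disc $|z-z_0|\le r$. The leftmost point of this disc is $z_0-r=\eta-w$.

Every point of the disc occurs. Indeed, Takagi's factorization \cite{HJ} gives $\hat S=Kc\,K^T$, with $K$ unitary and $c$ diagonal, $0\le c\le1$. The matrix
\[
\begin{pmatrix}Kc\,K^T& iK\sqrt{1-c^2}\\ i\sqrt{1-c^2}\,K^T& c\end{pmatrix}
\]
is symmetric and unitary. When $d=0$, one entry of $c$ equals 1 and one of the two added channels decouples.

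On the disc $|z|\ge\eta_K$. Hence $\mu_1\le\sqrt Q\le\sqrt{Q_0}$, where $Q_0$ is $Q$ with $|S_{22}|$ replaced by $\eta_K$. The set with support function $\sqrt{Q_0}$ is the ellipse \eqref{ellipse}. If $w\le\eta$, the choice $z=\eta-w$ has $d=0$ and $Q=Q_0$, so Result 1 shows that the ellipse is filled.

The first bound in Eq.~\eqref{leak} is Eq.~\eqref{region} at $v=0$. For $u=v=1$, the numbers $\mu_1^2,\mu_2^2$ have the same sum and product as the eigenvalues of $1-\hat S\hat S^\dagger$. So $\mu_1^2=1-c_{\min}^2$, where $c_{\min}$ is the smaller singular value of $\hat S$. Finally,
\[
c_{\min}\ge|\det\hat S|=|\eta z+\xi^2|\ge\eta(\eta-w)+\xi^2=1-w .
\]
For $w\le1$, equality holds throughout at $z=\eta-w$.
\end{proof}

For $w>\eta$ we do not claim that Eq.~\eqref{ellipse} is optimal. The exact set is then the union of the sets \eqref{region} over the disc. The bound on $|X|$ is a CP-odd analogue of \L ukaszuk's inequality for form factor phases \cite{Luk}.

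Eq.~\eqref{leak} gives the worst-case error of the relation $\Delta\Gamma_{\pi\pi}=-\Delta\Gamma_{K\bar K}$. This error is of order $\epsilon$, although the neglected probability is only $\epsilon^2$. As an illustration, take $\eta=0.6$ and $\xi^2=0.6$, so that $\epsilon^2=4\%$. Then $|X+Y|$ can reach $\sqrt{0.19}\simeq0.44$, while $|X|$ cannot exceed $0.8$. Approximate two-channel unitarity therefore does not justify the truncation by itself. One also has to assume that the decay feeds the neglected channels weakly.

\paragraph{Charm-loop phases.}
For arbitrary complex sources define $\alpha\in[0,\pi/2]$ by $\cos\alpha=|p^{+T}p^-|/(|p^+||p^-|)$. It vanishes for real sources. Choose a set of channels, and let $f^\pm$ be the fraction of the $B^\pm$ rate that goes into it. Let $\cos\chi$ be the smallest singular value of the corresponding block of $S$. Then, for $\chi+\alpha\le\pi/2$,
\begin{equation}
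|f^+-f^-|\le\sin(\chi+\alpha),
\label{charm}
\end{equation}
and the bound is attained when $\chi>0$. For $\pi\pi$ alone $\cos\chi=\eta$, and for $\pi\pi$ together with $K\bar K$ we have $\cos\chi\ge1-w$.

To prove this, let $E$ be the span of the chosen channels. Then $f^\pm=\cos^2\theta^\pm$, where $\theta^+$ is the angle between $\A^+$ and $E$, and $\theta^-$ is the angle between $S(\A^-)^*$ and $SE$. These two vectors make an angle $\alpha$. Every ray in $E$ or $SE$ is within an angle $\chi$ of the other subspace. The triangle inequality for angles between rays gives $|\theta^+-\theta^-|\le\chi+\alpha$. Eq.~\eqref{charm} follows from $|f^+-f^-|\le|\sin(\theta^+-\theta^-)|$.

For equality, take the principal vectors $e\in E$ and $e'\in SE$ at angle $\chi$. In their real plane, place $\A^+$, $S(\A^-)^*$, $e$, $e'$ in this order, with $\theta^\pm=\pi/4\mp(\chi+\alpha)/2$.

\paragraph{Several waves.}
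At a point of the Dalitz plot the $\pi^+\pi^-$ amplitude is $\sum_jy_j\A^\pm_{j}$, where $j$ labels spin and isospin and the weights $y_j$ are real. For real sources, repeat the proof of Result 1 with $v=0$ and $r_1$ replaced by $\bigoplus_jy_jr_1^{(j)}$. With $T$ summed over the waves, this gives the attainable bound
\begin{equation}
|\Delta\Gamma|\le T\,\Big[\Big(\sum_jy_j^2\Big)^2-\Big|\sum_jy_j^2S^{(j)}_{11}\Big|^2\Big]^{1/2}.
\end{equation}
It holds both below and above the $K\bar K$ threshold.

\subsection{Energy dependence}

We now impose analyticity, using the form of the S0 amplitude adopted in \cite{Heuser} but with any number of channels:
\begin{equation}
\begin{pmatrix}\A^+_\lambda\\ \A^-_\lambda\end{pmatrix}
=\sqrt{\rho_\lambda}\;C\begin{pmatrix}F_\lambda(s)\\ G_\lambda(s)\end{pmatrix},
\qquad \rho_{1,2}=\sqrt{1-s_{\pi,K}/s},
\label{ansatz}
\end{equation}
where $s_\pi=4M_\pi^2$ and $s_K=4M_K^2$. The spectator phase space and the common source polynomial of \cite{Heuser} multiply all rates equally, and we divide them out.

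The vectors $F$ and $G$ are two columns of the Omn\`es matrix $\Omega$, or two real combinations of its columns. They are real-analytic in the plane cut along $s\ge s_\pi$, and H\"older continuous up to the cut. On the open channels they obey $\sqrt\rho F=S\sqrt\rho F^*$, and likewise for $G$. Below $s_K$ we take $\pi\pi$ scattering to be elastic, with phase shift $\delta$.

The constant complex matrix $C$ contains the weak and charm-loop phases. We take it to be invertible, since otherwise the asymmetry is a constant. It has a simple normal form. Write $\re(C^\dagger C)=R^TR$ with $R$ real. Then
\[
R^{-T}C^\dagger C\,R^{-1}=\begin{pmatrix}1&ix_0\\-ix_0&1\end{pmatrix},\qquad -1<x_0<1 .
\]
Define $(F',G')^T=R\,(F,G)^T$, $L=F'+iG'$ and $\tilde L=F'-iG'$. For all values of $F$ and $G$,
\[
|C(F,G)^T|^2=\tfrac12(1+x_0)|L|^2+\tfrac12(1-x_0)|\tilde L|^2 .
\]
Two invertible linear maps with the same norm differ by a unitary matrix. So there is a constant unitary $V$ with
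\begin{equation}
\begin{pmatrix}\A^+_\lambda\\ \A^-_\lambda\end{pmatrix}
=\sqrt{\frac{\rho_\lambda}{2}}\;V
\begin{pmatrix}\sqrt{1+x_0}\;L_\lambda\\ \sqrt{1-x_0}\;\tilde L_\lambda\end{pmatrix}.
\label{normal}
\end{equation}

We make two regularity assumptions. First, $L_1$ and $\tilde L_1$ have no common zero and no zero on the real axis. Second, at large $|s|$, $\log|L_1/\tilde L_1|$ is bounded and $\log|L_1\tilde L_1|=O(\log|s|)$. The second holds, for example, if both functions fall like $1/s$.

\begin{result}
(a) For any $N$ there are real constants $x_0,\kappa,\vartheta,\phi_0$ such that, for $\lambda=1,2$,
\begin{equation}
\frac{\Delta\Gamma_\lambda}{\Sigma_\lambda}
=x_\lambda\cos\vartheta+\sqrt{1-x_\lambda^2}\,\sin\vartheta\cos\phi_\lambda,
\qquad
x_\lambda=x_0+\kappa\,\frac{D_\lambda}{\Sigma_\lambda}.
\label{main}
\end{equation}
Here $D_\lambda=\rho_\lambda\im(F_\lambda^*G_\lambda)$, and $D_1=0$ below $s_K$. The $\pi\pi$ angle is
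\begin{equation}
\phi_1(s)=\phi_0+2\sum_kn_k\arg(s-s_k)
-\frac s\pi\,{\rm PV}\!\!\int_{s_K}^\infty\! ds'\,
\frac{\artanh x_1(s')-\artanh x_0}{s'(s'-s)} .
\label{KK}
\end{equation}
The sum runs over finitely many points $s_k$ of the upper half-plane, with integers $n_k$.

The $s_k$ and $|n_k|$ are not free. With $q=\sqrt{s-s_\pi}$, and $q'$, $q_k$ defined likewise, they are uniquely fixed by the following identity on $s_\pi<s<s_K$:
\begin{equation}
\prod_k\left[\frac{(q-q_k)(q+q_k^*)}{(q-q_k^*)(q+q_k)}\right]^{|n_k|}
=\exp\left\{2i\delta(s)+\frac{iq}{\pi}\,{\rm PV}\!\!\int_{s_\pi}^\infty\! ds'\,
\frac{\log m(s')}{q'(s'-s)}\right\},
\label{zeros}
\end{equation}
where $m=(\Sigma_1/\rho_1)\sqrt{(1-x_1^2)/(1-x_0^2)}$.

(b) Let $N=2$, and let $F,G$ be the columns of $\Omega$, with $\Omega(0)=1$. Write $S_{12}=2i\sqrt{\rho_1\rho_2}\,|g|e^{i\psi}$, where $g$ is the $\pi\pi\to K\bar K$ amplitude, and set $\psi=\delta$ below $s_K$. Define
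\[
\Omega_\psi(s)=\exp\left\{\frac s\pi\int_{s_\pi}^\infty\frac{\psi(s')\,ds'}{s'(s'-s-i0)}\right\}.
\]
Then, above $s_K$,
\begin{gather}
D_1=-D_2=\rho_1\rho_2\,|g|\,|\Omega_\psi| ,
\label{D}\\
\sqrt{(1-x_1^2)(1-x_2^2)}\,\cos(\phi_2-\phi_1)
=1-x_1x_2-\frac{\kappa^2\rho_1\rho_2|\Omega_\psi|^2}{2(1-x_0^2)\,\Sigma_1\Sigma_2}.
\label{phiK}
\end{gather}
\end{result}

\begin{proof}
(a) Describe the two-component vector to the right of $V$ in Eq.~\eqref{normal} by its unit Bloch vector ${\bf b}_\lambda$. The polar coordinate of ${\bf b}_\lambda$ is
\begin{equation}
x_\lambda=\frac{(1+x_0)|L_\lambda|^2-(1-x_0)|\tilde L_\lambda|^2}{(1+x_0)|L_\lambda|^2+(1-x_0)|\tilde L_\lambda|^2},
\label{x}
\end{equation}
and its azimuth is $\arg(L_\lambda/\tilde L_\lambda)$. The asymmetry is the expectation value of $V^\dagger\sigma_3V$, with $\sigma_3$ the Pauli matrix. It is therefore the component of ${\bf b}_\lambda$ along a fixed unit vector, the same for all $s$ and $\lambda$. Let $\vartheta$ be the polar angle of that vector, and let $\phi_\lambda$ be the azimuth of ${\bf b}_\lambda$ measured from it. This gives the first part of Eq.~\eqref{main}.

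From Eqs.~\eqref{normal} and \eqref{x},
\[
(x_\lambda-x_0)\Sigma_\lambda=\tfrac12(1-x_0^2)\rho_\lambda\left(|L_\lambda|^2-|\tilde L_\lambda|^2\right)=-2(1-x_0^2)\det R\;D_\lambda .
\]
This is the second part, with $\kappa=-2(1-x_0^2)\det R$. For $s_\pi<s<s_K$, Watson's theorem makes $F_1$ and $G_1$ real multiples of $e^{i\delta}$, so $D_1=0$.

Now let $\Phi=L_1/\tilde L_1$. On the real axis, $\ell=\log|\Phi|$ vanishes for $s<s_K$, because $F_1$ and $G_1$ have a common phase there. Above $s_K$, Eq.~\eqref{x} gives $\ell=\artanh x_1-\artanh x_0$.

By the regularity assumptions, the zeros and poles $s_k$ of $\Phi$ in the upper half-plane lie in a compact subset of it, so they are finite in number. Let $n_k$ be their orders, negative for poles. Divide $\Phi$ by $\prod_k[(s-s_k)/(s-s_k^*)]^{n_k}$, which has modulus one on the real axis, and call the quotient $\Phi_0$. Then $\log|\Phi_0|$ is bounded and harmonic, with boundary value $\ell$, so it is the Poisson integral of $\ell$. Hence
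\[
\log\Phi_0(s)=i\cdot{\rm const}+\frac{s}{i\pi}\int_{s_K}^\infty\frac{\ell(s')\,ds'}{s'(s'-s)} .
\]
The imaginary part on the upper rim gives Eq.~\eqref{KK}.

Finally, consider $M=L_1\tilde L_1=F_1'^2+G_1'^2$. It is real-analytic and positive below $s_\pi$. On the cut $|M|=m$, and in the elastic region its phase is $2\delta$. Its zeros are $s_k$ and $s_k^*$, each of order $|n_k|$.

The variable $q$ maps the cut plane onto a half-plane. Dividing $M$ by the left side of Eq.~\eqref{zeros} removes its zeros and preserves its modulus on the boundary. Call the quotient $M_0$. The function $\log|M_0|$ is harmonic and grows at most logarithmically, so it too equals its Poisson integral. Its boundary values are even in $q$, and $M_0>0$ below $s_\pi$. Therefore
\[
\log M_0(s)=\frac{q}{i\pi}\int_{s_\pi}^\infty\frac{\log m(s')\,ds'}{q'(s'-s)} .
\]
Comparing phases in the elastic region gives Eq.~\eqref{zeros}. Its left side is a rational function of $q$, and such a function is determined by its values on an interval.

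(b) For two channels $\det\Omega=F_1G_2-F_2G_1=\Omega_\psi$ \cite{Moussallam,Pich}. Write $\hat F=\sqrt\rho F$ and $\hat G=\sqrt\rho G$. In $2iD_1=\hat F_1^*\hat G_1-\hat G_1^*\hat F_1$, substitute $\hat F=S\hat F^*$ and $\hat G=S\hat G^*$ in the unconjugated factors. The terms with $S_{11}$ cancel, leaving
\begin{equation}
2iD_1=S_{12}\,(\hat F_1\hat G_2-\hat F_2\hat G_1)^*=2i\rho_1\rho_2|g||\Omega_\psi| .
\label{wronskian}
\end{equation}
The same steps in channel 2 give $D_2=-D_1$.

For any two vectors in $\mathbb C^2$, the squared modulus of their determinant is the product of their squared norms and $(1-{\bf b}_1\cdot{\bf b}_2)/2$. Applied to Eq.~\eqref{ansatz} for $\lambda=1,2$, this gives
\[
\tfrac12\Sigma_1\Sigma_2\,(1-{\bf b}_1\cdot{\bf b}_2)=\rho_1\rho_2|\Omega_\psi|^2|\det C|^2 .
\]
Since $|\det C|^2=(1-x_0^2)(\det R)^2=\kappa^2/[4(1-x_0^2)]$, this is Eq.~\eqref{phiK}.
\end{proof}

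The logarithmic dispersion relations used in (a) are classical \cite{Toll}. To our knowledge, their combination with Eq.~\eqref{normal} to solve for the CP asymmetries is new.

For two channels, Eqs.~\eqref{main}--\eqref{phiK} give both asymmetries from $\Sigma_1$, $\Sigma_2$, $g$ and four constants. Only the signs of the $n_k$ and the branch of $\phi_2-\phi_1$ remain to be chosen. The $\pi\pi$ phase shift above $s_K$ and $|g|$ below $s_K$ are both needed to compute $\Omega$ numerically, but neither appears here. The CP-even spectra take their place.

For real sources we can take the rows of $R$ to be $\sqrt2\re p^+$ and $\sqrt2\im p^+$. Then $V=1$ and $x_0=\vartheta=0$, and the two-channel result reduces to
\begin{equation}
\Delta\Gamma_{\pi\pi}=-\Delta\Gamma_{K\bar K}
=-4\sin\gamma\,(A_1B_2-A_2B_1)\,\rho_1\rho_2\,|g|\,|\Omega_\psi| .
\label{real}
\end{equation}
The first equality in Eq.~\eqref{wronskian} also applies to the columns of $S^{1/2}$, whose determinant has modulus one. So Eq.~\eqref{WS} with constant real sources gives $|\Delta\Gamma|\propto\sqrt{\rho_1\rho_2}\,|g|$. It misses the factor $\sqrt{\rho_1\rho_2}\,|\Omega_\psi|$ required by analyticity.

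Eq.~\eqref{D} also sharpens the approximate bound of \cite{Pich}, which reads $|\omega_1-\omega_2|\lesssim|\det\Omega|$ with $\omega_\lambda=\im(\Omega_{\lambda1}^*\Omega_{\lambda2})$. We obtain the identity
\[
\omega_1-\omega_2=(\rho_1+\rho_2)\,|g|\,|\det\Omega| .
\]
Their bound follows from $|S_{12}|\le1$ when $\rho_1\simeq\rho_2$.

For $N>2$ we have no closed form for $D_1$, but part (a) still constrains the data. With real sources, $x_1$ is the asymmetry itself and $\phi_1=\arg(\A_1^+/\A_1^-)$. Eq.~\eqref{KK} is then a Kramers--Kronig relation that fixes the CP-odd phase from the asymmetry, with no inelastic scattering input. With complex sources, the modulus and phase of $\A_1^+/\A_1^-$ are both fixed by the single function $x_1$ and the constants, through Eqs.~\eqref{normal} and \eqref{KK}. Quasi-model-independent amplitude analyses such as \cite{LHCb26} could test this once the isospin-2 wave is separated.

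\section{Summary}

We have extended the all-order treatment of meson-meson FSI in charmless three-body $B$ decays to any number of channels. For real sources, Eq.~\eqref{region} is the exact range of the $\pi\pi$ and $K\bar K$ rate differences, and Eqs.~\eqref{ellipse} and \eqref{leak} bound them using only the measured $\eta$ and $|S_{\pi\pi KK}|$. Eq.~\eqref{charm} allows for charm-loop phases. With analyticity added, Result 3 gives the two-channel asymmetries in closed form for complex sources, on both sides of the $K\bar K$ threshold. Its dispersion relation remains valid when more channels open.

As in \cite{RPM,Heuser}, the third meson is a spectator. Result 3 also neglects left-hand cuts and takes $C$ to be constant. Its integrals need a continuation of the spectra to high energy, and we have not studied how stably Eq.~\eqref{zeros} locates the $s_k$ when the data have errors. Whether these formulas describe the LHCb distributions better than existing fits remains to be tested.

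\end{document}
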